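\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SL}{\operatorname{SL}}

\title{The Obstruction to Global Superposition Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which analytic differential equations have a global superposition
law. The known necessary condition, that of being a pretransitive Lie-Vessiot
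system, is not sufficient, and we replace it by an exact one. On a projective
manifold pretransitivity is automatic, and we attach to each equation a finite
abelian group which vanishes whenever there is a law. We prove the converse
unless the automorphism group has a simple factor of type $B_n$ ($n\geq7$),
$D_n$ ($n\geq8$) or $E_8$; in particular it holds in every dimension up to $12$.
For the general equation on a flag manifold there is no exception. Thus the
general $k\times m$ matrix Riccati equation has a global law exactly when $k$
and $m$ are coprime, and the general equation on the Cayley plane has a
holomorphic law but no algebraic one.
\end{abstract}

\section{Introduction and Main Results}

A superposition law for a differential equation on a manifold $M$ is a formula
$$x(t)=\varphi\big(x^{(1)}(t),\ldots,x^{(r)}(t);\lambda\big)$$
which produces every solution from $r$ particular ones and a constant $\lambda$.
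Lie and Scheffers \cite{Lie} related such formulas to finite dimensional Lie
algebras of vector fields. Their theorem is local. Its modern form is due to
Cari\~nena, Grabowski and Marmo \cite{CGM}; see \cite{CL} for a survey and
\cite{GL} for the extension to mixed laws. Explicit formulas for matrix Riccati
equations were obtained by Winternitz and his collaborators \cite{HWA,ORW}.

The global problem asks for a single-valued holomorphic $\varphi$, defined for
all $\lambda\in M$ and for all $r$-tuples outside a proper closed analytic subset
of $M^r$. To our knowledge the strongest general statement about it is the
\emph{Global Lie theorem} of Bl\'azquez-Sanz and Morales-Ruiz \cite{BM}. It
asserts that a law exists if and only if the equation is a Lie-Vessiot system for
a \emph{pretransitive} action of a Lie group $G$. Here pretransitive means that
$G$ acts freely, with a manifold as quotient, on the complement $U$ of a proper
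closed analytic subset of some $M^r$.

The proof of sufficiency in \cite{BM} takes a section of $U\to U/G$ outside an
analytic subset. Such a section need not exist, and the assertion fails for the
$2\times2$ matrix Riccati equation (Corollary \ref{riccati}). Our first result
strengthens the necessary condition to one which is also sufficient.

\medskip
{\bf Theorem \ref{T1} (Exact Global Lie).}
\emph{A non-autonomous vector field on a connected complex manifold $M$ admits a
superposition law if and only if it is a Lie-Vessiot system for a faithful action
of a connected complex Lie group $G$ such that $G$ acts freely and properly on an
analytic open subset $U$ of some $M^r$, and the bundle $(U\times M)/G\to U/G$ is
holomorphically trivial.}

\medskip
One would like a criterion with no hypothesis on the action, and which can be
computed. Let $M$ be projective and $A=\Aut^0(M)$. To a non-autonomous field
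$\vec X$ we attach a finite subgroup $\Ob(\vec X)\subset\pi_1(A)$, read off from
the action of the semisimple part of its enveloping algebra on line bundles
(Definition \ref{defOb}). Call a connected algebraic group \emph{admissible} if
its semisimple part has no simple factor of type $B_n$ ($n\geq7$), $D_n$
($n\geq8$) or $E_8$. Our main result is the following.

\medskip
{\bf Theorem \ref{T3} (Projective Global Lie).}
\emph{Every non-autonomous vector field $\vec X$ on a projective manifold $M$ is
a pretransitive Lie-Vessiot system. If it admits a superposition law, then
$\Ob(\vec X)=0$. If $\Aut^0(M)$ is admissible, in particular if $\dim M\leq12$,
then $\vec X$ admits a superposition law if and only if $\Ob(\vec X)=0$.}

\medskip
The proof also gives the least number $r$ of particular solutions when the
enveloping algebra is algebraic. On flag manifolds, where the Riccati equations
and their generalizations live, admissibility is not needed for the general
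equation. Let $J$ be the set of nodes of the Dynkin diagram of $A$ such that the
fundamental weights $\omega_j$, $j\in J$, form a basis of $\Pic(M)$.

\medskip
{\bf Theorem \ref{T4}.}
\emph{Let $M$ be a flag manifold, and let the enveloping algebra of $\vec X$ be
all of $\Lie(A)$. Then $\vec X$ admits a superposition law if and only if the
$\omega_j$, $j\in J$, generate the weight lattice modulo the root lattice. It
admits an algebraic one if and only if, in addition, deleting $J$ from the
diagram leaves only components of types $A$ and $C$.}

\medskip
The main tool is Theorem \ref{T2}: an algebraic principal bundle with admissible
group is \emph{holomorphically} trivial on a Zariski open set as soon as one class
of degree two vanishes generically. Algebraically this is false, for instance for
$G_2$. We do not know whether admissibility can be removed from Theorems \ref{T2}
and \ref{T3}; see Remark \ref{open}.

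Several ideas come from earlier work. Recovering the group from the law goes back
to Vessiot \cite{Ve} and is the method of \cite{BM}. The group $\Ob(\vec X)$ is a
relative of the Amitsur subgroup \cite{BCDP}. The restriction of characteristic
classes to small Zariski open sets is the subject of Bogomolov's stable cohomology
\cite{Bo}. Colliot-Th\'el\`ene and Voisin \cite{CTV} used the norm residue theorem
to kill torsion classes on such sets, and Benoist \cite{Be} combined this with Oka
theory to kill cohomology classes of Stein spaces. Our treatment of algebraic laws
uses the twisting method of \cite{DR}.

\section{Non-autonomous Vector Fields and Superposition Laws}

{\bf Notation.} We follow \cite{BM}. The phase space $M$ is a connected complex
manifold, and $S$ is a Riemann surface with a nowhere vanishing holomorphic vector
field $\partial$. A non-autonomous vector field is a holomorphic field
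$\vec X=\partial+\vec X_t$ on $S\times M$, where each $\vec X_t$ is a field on
$M$. Its \emph{enveloping algebra} $\mathfrak g(\vec X)$ is the complex Lie algebra
generated by the $\vec X_t$. It is a \emph{Lie-Vessiot system} for an action of $G$
on $M$ if $\mathfrak g(\vec X)$ consists of fundamental fields. Groups act
diagonally on $M^r$, and $\vec Y^r$ is the diagonal lift of a field $\vec Y$. An
\emph{analytic open} subset is the complement of a proper closed analytic subset.

\begin{Definition}\label{deflaw}
A superposition law for $\vec X$ is a holomorphic map
$\varphi\colon U\times M\to M$, with $U\subset M^r$ analytic open, such that:
\begin{itemize}
\item[(a)] $U$ is a union of integral curves of $\vec X^r$;
\item[(b)] if $\bar x(t)$ is a solution of $\vec X^r$ in $U$, defined near $t_0$,
then $\lambda\mapsto\varphi(\bar x(t),\lambda)$ is a bijection from $M$ onto the
set of germs of solutions of $\vec X$ at $t_0$.
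\end{itemize}
\end{Definition}

By (b), each $\sigma(\bar x)=\varphi(\bar x,\cdot)$ is a holomorphic bijection of
$M$, hence an automorphism. We keep the notation $\sigma$ throughout.

\begin{lemma}\label{equiv}
Let $\vec X$ be a Lie-Vessiot system for an action of $G$, and let $U\subset M^r$
be an invariant analytic open subset. A holomorphic family of automorphisms
$\sigma\colon U\to\Aut(M)$ such that $\sigma(g\bar x)=g\,\sigma(\bar x)$ for all
$g\in G$ defines a superposition law.
\end{lemma}

\begin{proof}
Near any $t_0$ there is a holomorphic curve $g(t)$ in $G$, with $g(t_0)=e$, such
that $g(t)x$ is the solution with initial value $x$. The solutions of $\vec X^r$
are the curves $g(t)\bar x$, which gives (a). The identity
$\varphi(g(t)\bar x,\lambda)=g(t)\sigma(\bar x)\lambda$ gives (b).
\end{proof}

\begin{remark}
As in \cite{BM}, the set $U$ is analytic open. If arbitrary open sets were allowed,
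a local section of $U\to U/G$ would give a law for every free and proper action.
Lemma \ref{free} below would then give a law for every equation on a projective
manifold. Our obstruction measures the difference between the two problems.
\end{remark}

\section{Global Superposition Theorem}

\begin{theorem}\label{T1}
The field $\vec X$ admits a superposition law if and only if it is a Lie-Vessiot
system for a faithful action of a connected complex Lie group $G$ which is free and
proper on an analytic open subset $U$ of some $M^r$, and for which the bundle
$(U\times M)/G\to U/G$ is holomorphically trivial.
\end{theorem}

\subsubsection*{The Group of a Superposition Law}

The automorphisms $\sigma(\bar x)$ need not form a group: for $\vec X=\partial$,
every holomorphic family of automorphisms is a law. We use the symmetries of
$\sigma$ instead.

\begin{lemma}\label{group}
Let $\varphi$ be a superposition law defined on $U\times M$. The identity component
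$G_\varphi$ of
$$G'=\{g\in\Aut(M)\mid gU=U,\ \ \sigma(g\bar x)=g\,\sigma(\bar x)
\text{ for all }\bar x\in U\}$$
is a complex Lie group. It acts freely and properly on $U$, and $\vec X$ is a
Lie-Vessiot system for its action on $M$.
\end{lemma}

\begin{proof}
In the compact-open topology $\Aut(M)$ is a topological group, $\sigma$ is
continuous, and $G'$ is closed. For $g\in G'$ and $\bar x\in U$ we have
\begin{equation}\label{recover}
g=\sigma(g\bar x)\,\sigma(\bar x)^{-1}.
\end{equation}
So the action on $U$ is free and proper, and the orbit maps are closed embeddings.
In particular $G'$ is locally compact. By the theorem of Bochner and Montgomery
\cite{BoMo} it is a real Lie group. Its Lie algebra $\mathfrak h$ consists of the
holomorphic fields whose real flow is complete and lies in $G'$.

Let $\mathcal I$ be the ideal sheaf of $Z=M^r\setminus U$. We claim that
$\vec Y\in\mathfrak h$ if and only if
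\begin{equation}\label{infin}
\vec Y^r\mathcal I\subset\mathcal I,\qquad
d\varphi_{(\bar x,\lambda)}\big(\vec Y^r_{\bar x},0\big)
=\vec Y_{\varphi(\bar x,\lambda)}\quad\text{on }U\times M.
\end{equation}
Necessity follows by differentiation. Conversely, assume \eqref{infin}, and let
$\bar x(s)$, $|s|<\varepsilon$, be an integral curve of $\vec Y^r$ in $U$. For every
$y\in M$, the curve $\sigma(\bar x(s))\sigma(\bar x(0))^{-1}y$ is the integral curve
of $\vec Y$ through $y$. Since $\varepsilon$ does not depend on $y$, the field
$\vec Y$ is complete. Its flow preserves $Z$ by the first condition, and then lies
in $G'$ by the second. This proves the claim.

The conditions \eqref{infin} are $\C$-linear. Hence $\mathfrak h$ is a complex Lie
algebra, and $G_\varphi$ is a complex Lie group acting holomorphically. Each
$\vec X_t$ satisfies \eqref{infin}, as one sees by differentiating (a) and (b) of
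Definition \ref{deflaw}. Thus $\mathfrak g(\vec X)\subset\mathfrak h$.
\end{proof}

\subsubsection*{Superposition Laws are Trivializations}

\begin{proof}[Proof of Theorem \ref{T1}]
For a free and proper action, $U\to U/G$ is a holomorphic principal bundle. A
trivialization of $(U\times M)/G$ is the same as a $G$-invariant holomorphic map
$\psi\colon U\times M\to M$ such that each $\psi(\bar x,\cdot)$ is an automorphism.
If we put $\sigma(\bar x)=\psi(\bar x,\cdot)^{-1}$, the invariance of $\psi$ becomes
$\sigma(g\bar x)=g\,\sigma(\bar x)$. So the condition is sufficient by Lemma
\ref{equiv}, and it is necessary by Lemma \ref{group}, with $G=G_\varphi$.
\end{proof}

\begin{example}
Compactness of $M$ does not make the conditions on the action automatic. Let
$M=\SL_2(\C)/\Lambda$, with $\Lambda$ a cocompact lattice, and let $\vec X$ be the
autonomous equation with flow $g_s=\operatorname{diag}(e^s,e^{-s})$. This flow
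preserves a finite volume on $M^r$. If there were a law, Poincar\'e recurrence would
give $\bar x\in U$ and real numbers $s_k\to\infty$ with $g_{s_k}\bar x\to\bar x$.
By \eqref{recover}, $g_{s_k}$ would tend to the identity in $\Aut(M)$. But in the
frame of fundamental fields its differential is $\operatorname{Ad}(g_{s_k})$, which
is unbounded. So there is no law.
\end{example}

\section{Principal Bundles over Function Fields}

Let $K$ be a finitely generated extension of $\C$. A \emph{model} of $K$ is a smooth
affine variety $B$ with function field $K$. It has the homotopy type of a finite
complex of dimension at most $\dim B$. For a space $Y$ and a finitely generated
abelian group $\pi$, put
$$[K,Y]=\varinjlim_B\,[B(\C),Y],\qquad H^j(K,\pi)=\varinjlim_B H^j(B(\C),\pi),$$
the limits being taken over smaller and smaller models. For finite $\pi$ the second
group is Galois cohomology, by Artin's comparison theorem. We use three facts.
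\begin{itemize}
\item[(F1)] $H^j(K,\Z/m)$ is generated by \emph{symbols}, that is, by the pull-backs
of the generator of $H^j((\C^*)^j,\Z)$ under morphisms $B\to(\C^*)^j$. This is the
norm residue theorem of Voevodsky and Rost \cite{Vo}.
\item[(F2)] $H^j(K,\Z)$ is torsion-free \cite[Th\'eor\`eme 3.1]{CTV}. Indeed, by (F1)
all Bockstein maps $H^{j-1}(K,\Z/m)\to H^j(K,\Z)$ vanish.
\item[(F3)] A class that vanishes over an extension of degree $d$ is killed by $d$.
This is the transfer for a finite covering of models.
\end{itemize}

An algebraic principal bundle (a \emph{torsor}) over $K$ becomes trivial over a
finite extension. By (F3), its characteristic classes of positive degree in
$H^*(K,\pi)$ are torsion. We say that a torsor is \emph{topologically trivial} if it
is so on some model. Models are Stein, so by Grauert's theorem \cite{Gra} it is then
holomorphically trivial on that model.

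We write $\mathsf BH$ for the classifying space of a group $H$. For a torsor $P$
under a connected group $A$, let $c(P)\in H^2(K,\pi_1(A))$ be the pull-back of the
fundamental class of $\mathsf BA$. If $A$ is semisimple, $c(P)$ is, up to sign, the
Galois cohomology class which obstructs lifting $P$ to the simply connected cover.

\begin{theorem}\label{T2}
Let $A$ be an admissible connected algebraic group, not necessarily linear. An
$A$-torsor $P$ over $K$ is holomorphically trivial on some model if and only if
$c(P)=0$.
\end{theorem}

\subsection{Triviality can be tested one prime at a time}

Let $H$ be a connected semisimple group. For a space $Y$, we write $Y_{\leq j}$ for
its $j$-th Postnikov section and $Y_{\geq j}$ for its $(j-1)$-connected cover.

\begin{lemma}\label{onto}
For every $j\geq0$, the map $[K,H]\to[K,H_{\leq j}]$ is surjective.
\end{lemma}

\begin{proof}
This is clear for $j=0$. The spaces involved are loop spaces, and there is an exact
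sequence of groups
$$H^j(K,\pi_j(H))\to[K,H_{\leq j}]\to[K,H_{\leq j-1}].$$
By induction it suffices to show that the image $\Lambda$ of the homomorphism
$[K,H_{\geq j}]\to H^j(K,\pi_j(H))$ is the whole group. Write $\pi_j(H)$ as a direct
sum of cyclic groups, and let $\alpha$ generate one of them. The composites
$$B\to(\C^*)^j\simeq(S^1)^j\to S^j\xrightarrow{\ \alpha\ }H_{\geq j},$$
where the map to the sphere has degree one, show that $\Lambda$ contains
$x\otimes\alpha$ for every symbol $x$. If $\alpha$ has finite order, (F1) gives
$H^j(K,\langle\alpha\rangle)\subset\Lambda$.

Suppose that $\alpha$ has infinite order. Then $j$ is odd, because the even homotopy
groups of $H$ are finite. By a theorem of Serre \cite[Ch.~V]{Se}, every integral
class of odd degree $j$ on a finite complex has a positive multiple which is the
pull-back of the generator under a map to $S^j$. Apply this to the fundamental class
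on a finite $d$-skeleton of the Eilenberg-MacLane space of type $(\Z,j)$, where $d$
is the transcendence degree of $K$. Every class on a model factors through this
skeleton. We obtain one integer $m\geq1$ such that $mx\otimes\alpha\in\Lambda$ for
all $x\in H^j(K,\Z)$. Now $H^j(K,\Z)/m$ injects into $H^j(K,\Z/m)$, so by (F1) the
symbols and $mH^j(K,\Z)$ generate $H^j(K,\Z)$. Hence
$H^j(K,\langle\alpha\rangle)\subset\Lambda$ in this case too.
\end{proof}

\begin{proposition}\label{primes}
Let $P$ be an $H$-torsor over $K$. Suppose that for each prime $p$ it becomes
topologically trivial over a finite extension of degree prime to $p$. Then $P$ is
topologically trivial.
\end{proposition}

\begin{proof}
Put $Y=\mathsf BH$. We show by induction on $i\geq2$ that, on some model, the
classifying map of $P$ lifts to a map $f\colon B\to Y_{\geq i}$. For $i>\dim B$ the
lift is null-homotopic, which proves the proposition. The case $i=2$ holds because
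$Y$ is simply connected.

Given $f$, the obstruction to lifting it to $Y_{\geq i+1}$ is a class
$o\in H^i(K,\pi_i(Y))$. Let $K'$ be a finite extension over which $P$ is
topologically trivial. In the fibre sequence
$$H\to H_{\leq i-2}\to Y_{\geq i}\to Y,$$
the class of $f$ in $[K',Y_{\geq i}]$ comes from $[K',H_{\leq i-2}]$. By Lemma
\ref{onto} it comes from $[K',H]$, and so it is trivial. Thus $o$ vanishes over $K'$,
and $[K':K]\,o=0$ by (F3). These degrees have greatest common divisor $1$. Hence
$o=0$, and $f$ lifts on a smaller model.
\end{proof}

\subsection{Simply connected groups}

We recall three standard ways of reducing a torsor; see \cite{Ga1,Ga2}. Here the
groups are linear algebraic, and need not be connected.
\begin{itemize}
\item[(R1)] If $H'\subset H$ are connected reductive groups of the same rank, and the
index of their Weyl groups is prime to $p$, then every $H$-torsor reduces to $H'$
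over an extension of degree prime to $p$. Indeed, it reduces over $K$ to the
normalizer of a maximal torus.
\item[(R2)] If there is an equivariant rational map from a linear representation of
$H$ to $H/H'$, then every $H$-torsor reduces to $H'$. Indeed, a twisted
representation is a vector space, and its rational points are dense.
\item[(R3)] If $H$ acts generically freely on a representation $W$, then every
$H$-torsor is defined over a subfield of transcendence degree at most
$\dim W-\dim H$.
\end{itemize}

The bound in the next lemma also appears in the preprint \cite[Lemma 9.2]{ED}. We
include a proof.

\begin{lemma}\label{E7}
After an extension of odd degree, every torsor under the simply connected group $E_7$
is defined over a subfield of transcendence degree at most $11$.
\end{lemma}

\begin{proof}
The group $E_7$ contains $H_1=(\SL_2\times\Spin_{12})/\langle(-1,z)\rangle$. Here $z$
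acts as $-1$ on the vector representation $V$ and trivially on a half-spin
representation $\Sigma$. The index of the Weyl groups is $63$, so by (R1) it suffices
to treat $H_1$-torsors.

By Igusa \cite{Ig}, $\Spin_{12}$ has an open orbit in $\mathbb P(\Sigma)$, and the
stabilizer of a general vector $s\in\Sigma$ is $\SL(E)$ for a splitting
$V=E\oplus E^*$ into isotropic subspaces. By (R2) we pass to the stabilizer $H_2$ of
the line $\C s$ in $H_1$. It preserves the pair $\{E,E^*\}$, and its identity
component is the stabilizer $(\SL_2\times\SL(E))/\pm1$ of $s$.

The group $H_2$ acts transitively on the orthogonal decompositions
$V=V_1\oplus V_2\oplus V_3$ in which each $V_i=E_i\oplus E_i^*$ is the sum of a plane
of $E$ and a plane of $E^*$. A general pair of tensors in $\C^2\otimes V$ determines
such a decomposition. Namely, the first tensor spans a plane of $V$, and $V_1$ is the
sum of its projections to $E$ and $E^*$. The second tensor, projected to
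$\C^2\otimes V_1^\perp$, gives $V_2$ in the same way. By (R2) we pass to the
stabilizer $H_3\subset H_2$ of one decomposition. Its dimension is $3+11=14$.

Finally, $H_3$ acts generically freely on $(\C^2\otimes V)\oplus\C s$, which has
dimension $25$. Indeed, an element fixing a general point fixes $s$. So it is the
class of some $(a,g_1,g_2,g_3)$, with $a\in\SL_2$ and $g_i\in\operatorname{GL}(E_i)$,
and it fixes general tensors $u_i\in\C^2\otimes E_i$ and $v_i\in\C^2\otimes E_i^*$.
The contractions of $u_i$ with $v_i$ are three general elements of
$\C^2\otimes\C^2$. They are fixed by $a\otimes a$, which forces $a=\pm1$. As the
$u_i$ have rank two, each $g_i$ is the same scalar as $a$, and the element is
trivial. We conclude by (R3).
\end{proof}

\begin{proposition}\label{sc}
Every torsor over $K$ under an admissible simply connected semisimple group $H$ is
topologically trivial.
\end{proposition}

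\begin{proof}
We may assume that $H$ is simple. Torsors under $\SL_n$ and $\operatorname{Sp}_{2n}$
are algebraically trivial. For the remaining groups define $e$ as follows:
$$\begin{array}{c|ccccc}
H&G_2&\Spin_n\ (7\leq n\leq14)&F_4&E_6&E_7\\ \hline
e&3&7&7&8&11
\end{array}$$
In each case $H$ is $2$-connected, $\pi_3(H)=\Z$, and $\pi_k(H)=0$ for $4\leq k<e$
\cite{BS,Mi}. So, on a model of dimension at most $e$, the only obstruction to
topological triviality lies in $H^4(B,\Z)$. Its image in the limit is torsion, hence
zero by (F2). Therefore every torsor defined over a subfield of transcendence degree
at most $e$ is topologically trivial. By Proposition \ref{primes}, it is enough to
check for each prime $p$ that every torsor has this property after an extension of
degree prime to $p$.

\emph{The groups $G_2$ and $\Spin_n$.} An octonion algebra depends on three
parameters. By Rost's results \cite{Ro,Ga2}, every $\Spin_n$-torsor with $n\leq14$ is
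defined over a subfield of transcendence degree at most $7$.

\emph{The group $F_4$.} If $p\neq3$, apply (R1) to $\Spin_9\subset F_4$, where the
index of the Weyl groups is $3$. Let $p=3$. After an extension of degree at most two,
an Albert algebra is a first Tits construction \cite[\S39]{KMRT}. This is given by a
cyclic algebra of degree three and a scalar, that is, by three parameters.

\emph{The group $E_6$.} Every torsor reduces to $F_4\times\mu_3$ \cite[\S3]{Ga1},
which adds one parameter to the previous case.

\emph{The group $E_7$.} Every torsor reduces to $E_6\rtimes\mu_4$ \cite[\S3]{Ga1},
hence to $E_6$ over an extension of degree dividing $4$. This settles odd $p$. For
$p=2$ use Lemma \ref{E7}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The condition is clearly necessary. Assume $c(P)=0$, and let $R$ be the largest
connected solvable normal subgroup of $A$. Since $A$ modulo its centre is linear,
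$A/R$ is semisimple. We have $c(P/R)=0$, so $P/R$ lifts to the simply connected cover
of $A/R$. By Proposition \ref{sc} it is topologically trivial. Hence, on some model,
$P$ reduces topologically to $R$.

The group $R$ has the homotopy type of a compact torus. So the reduction is
classified by a class $c'\in H^2(B,\pi_1(R))$, which maps to $c(P)=0$. By the exact
sequence
$$0\to\pi_1(R)\to\pi_1(A)\to\pi_1(A/R)\to0,$$
the image of $c'$ in $H^2(K,\pi_1(R))$ comes from the torsion group
$H^1(K,\pi_1(A/R))$. It vanishes by (F2). Thus $P$ is topologically trivial, and
Grauert's theorem applies.
\end{proof}

\section{Superposition on Projective Manifolds}

From now on $M$ is projective. Then $A=\Aut^0(M)$ is a connected algebraic group, and
its fundamental fields are all the holomorphic vector fields on $M$. By Chow's
theorem, the analytic open subsets of $M^r$ are Zariski open.

Let $G\subset A$ be the smallest algebraic subgroup whose Lie algebra contains
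$\mathfrak g(\vec X)$. It is connected. Let $G_s$ be a maximal connected semisimple
subgroup of $G$, and let $\tilde G_s$ be its universal cover. The algebras $\Lie(G)$
and $\mathfrak g(\vec X)$ have the same derived algebra \cite[\S7]{Bor}, so
$\Lie(G_s)$ is a Levi subalgebra of $\mathfrak g(\vec X)$.

An algebraic line bundle $L$ on a smooth irreducible $G_s$-variety has a unique
$\tilde G_s$-linearization \cite{Br}. The finite group
$\pi_1(G_s)\subset\tilde G_s$ then acts on the fibres through a character $\chi_L$,
which is unchanged by equivariant pull-back. We call $L$ \emph{invariant} if
$g^*L\simeq L$ for all $g\in G$. On $M$ this is automatic when $b_1(M)=0$.

\begin{Definition}\label{defOb}
Let $N(\vec X)\subset\pi_1(G_s)$ be the intersection of the kernels of the $\chi_L$,
for all invariant line bundles $L$ on $M$. The obstruction group $\Ob(\vec X)$ is the
image of $N(\vec X)$ in $\pi_1(A)$.
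\end{Definition}

All choices of $G_s$ are conjugate in $G$, so they give the same group $\Ob(\vec X)$.

\begin{theorem}\label{T3}
Let $\vec X$ be a non-autonomous vector field on a projective manifold $M$.
\begin{itemize}
\item[(i)] The action of $G$ is pretransitive, and $\vec X$ is a Lie-Vessiot system
for it.
\item[(ii)] If $\vec X$ admits a superposition law, then $\Ob(\vec X)=0$.
\item[(iii)] Assume that $A$ is admissible, as is the case if $\dim M\leq12$. If
$\Ob(\vec X)=0$, then $\vec X$ admits a law with $r$ particular solutions for every
$r$ such that $G$ acts generically freely on $M^r$. When
$\mathfrak g(\vec X)=\Lie(G)$, no other $r$ is possible.
\end{itemize}
\end{theorem}

\subsubsection*{Pretransitivity is Automatic}

The following standard lemma proves (i).

\begin{lemma}\label{free}
The group $G$ acts generically freely on some $M^r$. For every such $r$ there is an
invariant dense Zariski open set $U\subset M^r$ which is an algebraic principal
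$G$-bundle over a smooth affine variety $B$.
\end{lemma}

\begin{proof}
The action is faithful and $G$ is noetherian, so some point of some $M^k$ has trivial
stabilizer. Hence stabilizers are finite on a dense open set $W\subset M^k$. The
points of $W\times M$ with non-trivial stabilizer form a constructible set. It meets
each fibre $\{\bar x\}\times M$ in a finite union of proper closed subsets, so it is
not dense. Thus $r=k+1$ works.

By Rosenlicht's theorem, some invariant dense open set $U$ of points with trivial
stabilizer has a geometric quotient $B$. We may assume that $B$ is smooth and affine
and that $U\to B$ is smooth. Then $G\times U\to U\times_BU$ is a bijective morphism
of smooth varieties, hence an isomorphism.
\end{proof}

\subsubsection*{A Superposition Law Kills the Obstruction}

\begin{proof}[Proof of Theorem \ref{T3} (ii)]
Let $\varphi$ be a law on $U\times M$, and fix $\bar x_0\in U$. The stabilizer of $U$
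in $A$ is algebraic and contains $G_\varphi$, so by Lemma \ref{group} it contains
$G$. Also $G_s\subset G_\varphi$, since $\Lie(G_s)\subset\mathfrak g(\vec X)$. As $U$
is connected, the map $\bar x\mapsto\sigma(\bar x)\sigma(\bar x_0)^{-1}$ takes values
in $A$. Its composite with the orbit map $g\mapsto g\bar x_0$ is the inclusion of
$G_s$ in $A$. Since $\pi_1(A)$ is abelian, we get a factorization
$$\pi_1(G_s)\to H_1(U,\Z)\to\pi_1(A).$$
It suffices to show that the class $[\gamma\bar x_0]\in H_1(U,\Z)$ is zero for every
$\gamma\in N(\vec X)$. As $H_1(U,\Z)$ is finitely generated, we may test this against
homomorphisms $\theta\colon H_1(U,\Z)\to\mu_n$.

Such a $\theta$ defines a $\mu_n$-covering of $U$, which is algebraic by the Riemann
existence theorem. Let $L_\theta$ be the associated line bundle. The action of the
simply connected group $\tilde G_s$ lifts to the covering, and $\gamma$ acts there by
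the monodromy of the loop $\gamma\bar x_0$. Therefore
$$\chi_{L_\theta}(\gamma)=\theta([\gamma\bar x_0])^{\pm1}.$$

Extend $L_\theta$ to a line bundle $L$ on $M^r$. The connected group $G$ acts
trivially on $H_1(U,\Z)$, so $L_\theta$ is invariant. Hence, for $g\in G$, the class
of $g^*L\otimes L^{-1}$ lies in the countable group generated by the divisors
contained in $M^r\setminus U$. This class defines a morphism $G\to\Pic^0(M^r)$, which
must be constant. So $L$ is invariant, and so is its restriction $L_0$ to the
diagonal $M\subset M^r$. We conclude that
$\chi_{L_\theta}(\gamma)=\chi_L(\gamma)=\chi_{L_0}(\gamma)=1$.
\end{proof}

\subsubsection*{Vanishing Obstruction Implies Superposition}

Let $U\to B$ be as in Lemma \ref{free}, let $K=\C(B)$, and let $P=(U\times A)/G$ be
the induced $A$-torsor. A holomorphic section of $P$ over a smaller model is the same
as a $G$-equivariant holomorphic map to $A$ on the preimage of that model. By Lemma
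\ref{equiv}, it gives a superposition law. The next lemma does not require
admissibility.

\begin{lemma}\label{czero}
If $\Ob(\vec X)=0$, then $c(P)=0$.
\end{lemma}

\begin{proof}
Choose invariant line bundles $L_1,\ldots,L_k$ on $M$ whose characters have common
kernel $N(\vec X)$. Let $G^\sharp$ be the group of elements $g\in G$ together with a
lift of $g$ to each $L_j$. It is a connected algebraic group and a central extension
of $G$ by $(\C^*)^k$, as for theta groups \cite[\S23]{Mu}. Pull back the $L_j$ by the
first projection $U\to M$, and let $U^\sharp$ be the fibre product of their frame
bundles. Then $U^\sharp\to B$ is a $G^\sharp$-torsor, and it induces $P$ through
$G^\sharp\to G\to A$.

The linearizations define a homomorphism $\tilde G_s\to G^\sharp$ with kernel
$N(\vec X)$. Its image is a maximal connected semisimple subgroup. In a connected
algebraic group, the fundamental group of such a subgroup is the torsion part of the
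fundamental group. Hence $\pi_1(G^\sharp)=N(\vec X)\oplus\Z^l$ for some $l$. The
class $c(U^\sharp)$ is torsion, so by (F2) it lies in $H^2(K,N(\vec X))$. Its image
in $H^2(K,\pi_1(A))$ is $c(P)$, and the map $N(\vec X)\to\pi_1(A)$ is zero by
hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (iii)]
By Lemma \ref{czero} and Theorem \ref{T2}, $P$ has a holomorphic section on some
model. This gives the law. If $\mathfrak g(\vec X)=\Lie(G)$, then $G\subset G_\varphi$
for every law $\varphi$, so $G$ acts freely on its domain.

Suppose finally that $A$ contains a simple group $H$ of an excluded type. Consider a
closed $H$-orbit in $M$. If it is not a point, it is a flag manifold of $H$, and has
dimension at least $13$. If it is a point, the tangent space there is a non-trivial
representation of $H$, and has dimension at least $15$. So $\dim M\geq13$.
\end{proof}

\begin{remark}\label{open}
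Admissibility enters only through Proposition \ref{sc}. The criterion
$\Ob(\vec X)=0$ would hold on every projective manifold if all torsors over function
fields under $\Spin_n$ ($n\geq15$) and $E_8$ were topologically trivial. We have
neither proved nor disproved this.
\end{remark}

\section{Flag Manifolds and Algebraic Superposition Laws}

Let $M$ be a flag manifold. Then $A=\Aut^0(M)$ is semisimple of adjoint type, and
$M=\tilde A/Q$, where $\tilde A$ is the universal cover and $Q$ is parabolic. Let $H$
be the derived group of a Levi subgroup of $Q$. It is simply connected, and its
diagram is obtained from that of $A$ by deleting the set $J$ of the introduction. We
call a law \emph{algebraic} if $\varphi\colon U\times M\to M$ is a morphism of
varieties.

\begin{theorem}\label{T4}
Assume that $\mathfrak g(\vec X)=\Lie(A)$.
\begin{itemize}
\item[(i)] The field $\vec X$ admits a superposition law if and only if the
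$\omega_j$, $j\in J$, generate the weight lattice modulo the root lattice. The
possible values of $r$ are then those for which $A$ acts generically freely on $M^r$.
Any such law is also a law for every other equation on $M$.
\item[(ii)] It admits an algebraic law if and only if, in addition, $H$ is a product
of groups $\SL_n$ and $\operatorname{Sp}_{2n}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Here $G=G_s=A$. The group $\pi_1(A)$ is the centre of $\tilde A$, and its
character group is the weight lattice modulo the root lattice. The character of the
line bundle with weight $\omega$ is the class of $\pm\omega$. So the stated condition
means $\Ob(\vec X)=0$, and it is necessary by Theorem \ref{T3} (ii).

Assume that it holds. We first check that $H$ is admissible. In a factor of type
$B_n$ the condition forces $J$ to contain the spin node, and in a factor of type
$D_n$ it forces $J$ to contain a half-spin node. In both cases only components of
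type $A$ remain. The set $J$ meets every factor of type $E_8$, because $A$ acts
faithfully, and the proper subdiagrams of $E_8$ are admissible. So are all
subdiagrams of the other types.

By Lemma \ref{czero}, the torsor $P=U$ lifts over $K$ to an $\tilde A$-torsor
$\tilde P$. The first projection $U\to M$ is equivariant, so $\tilde P$ reduces to
$Q$. It then reduces to $H$, since torsors under unipotent groups and split tori are
trivial. By Proposition \ref{sc} and Grauert's theorem, $P$ is holomorphically
trivial on some model, which gives a law. By Lemma \ref{group} every law is
$A$-equivariant, and $A$ acts freely on its domain. This and Lemma \ref{equiv} give
the other assertions.

(ii) If $H$ is a product as stated, the $H$-torsor just found is algebraically
trivial, and a rational section of $P$ gives an algebraic law.

Conversely, an algebraic law gives an equivariant morphism $U\to A$. Let $\eta$ be an
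$H$-torsor over a field $F\supset\C$. The big cell of $M$ is $H$-equivariantly
isomorphic to a linear representation. So the twist of $M^r$ by $\eta$ has dense
$F$-points, and the twist of $U$ has an $F$-point. Its image is an $F$-point of the
$A$-torsor induced by $\eta$, which is therefore trivial. Now each of the maps
$$H^1(F,H)\to H^1(F,Q)\to H^1(F,\tilde A)\to H^1(F,A)$$
has trivial kernel. For the first, $Q$ is an iterated semidirect product of $H$, a
split torus and a unipotent group. For the second, $\tilde A(F)\to M(F)$ is
surjective by the Bruhat decomposition. For the third, the centre of $\tilde A$ lies
in a split torus. Hence $\eta$ is trivial. By Grothendieck's classification
\cite{Gro}, a semisimple group all of whose torsors over fields are trivial is a
product of groups $\SL_n$ and $\operatorname{Sp}_{2n}$.
\end{proof}

The matrix Riccati equation for a $k\times m$ matrix $W$,
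\begin{equation}\label{ric}
\dot W=a(t)+b(t)W+Wc(t)+Wd(t)W,
\end{equation}
has as phase space the Grassmannian of $k$-planes in $\C^{k+m}$.

\begin{corollary}\label{riccati}
If the enveloping algebra of \eqref{ric} is $\mathfrak{sl}_{k+m}$, then \eqref{ric}
admits a superposition law if and only if $\gcd(k,m)=1$, and in that case it admits
an algebraic one. An equation with full enveloping algebra on a smooth quadric of
dimension at least $3$ admits no superposition law.
\end{corollary}

\begin{proof}
The class of $\omega_k$ in $\Z/(k+m)$ is $k$. For the quadric, $J=\{1\}$, and
$\omega_1$ does not generate the quotient of lattices in type $B_n$ ($n\geq2$) or
$D_n$ ($n\geq3$).
\end{proof}

By Theorem \ref{T3} (i), all these equations are pretransitive Lie-Vessiot systems.
So pretransitivity does not imply superposition, already for $k=m=2$ or on the
quadric threefold. This does not conflict with the formulas of \cite{HWA,ORW}, since
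the corollary concerns only laws which are single-valued and holomorphic for all
values of the constant.

\begin{example}
Number the nodes as in Bourbaki, and let $P_j$ be the maximal parabolic subgroup with
$J=\{j\}$. Consider $F_4/P_4$, the Cayley plane $E_6/P_1$, the Freudenthal variety
$E_7/P_7$, and $E_8/P_8$. The lattice condition holds in all four cases, and $H$ is
$\Spin_7$, $\Spin_{10}$, $E_6$ and $E_7$ respectively. On each of these manifolds,
therefore, one holomorphic superposition law serves all equations, while an equation
with full enveloping algebra has no algebraic law.
\end{example}

\begin{thebibliography}{99}

\bibitem{Be} O. Benoist, \emph{\'Etale cohomology of Stein algebras},
arXiv:2604.05625.

\bibitem{BCDP} J. Blanc, I. Cheltsov, A. Duncan, Yu. Prokhorov, \emph{Finite
quasisimple groups acting on rationally connected threefolds}, Math. Proc. Cambridge
Philos. Soc. 174 (2023).

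\bibitem{BM} D. Bl\'azquez-Sanz, J. J. Morales-Ruiz, \emph{Local and global aspects
of Lie's superposition theorem}, arXiv:0901.4478 (2009).

\bibitem{BoMo} S. Bochner, D. Montgomery, \emph{Locally compact groups of
differentiable transformations}, Ann. of Math. 47 (1946).

\bibitem{Bo} F. Bogomolov, \emph{Stable cohomology of groups and algebraic
varieties}, Russian Acad. Sci. Sb. Math. 76 (1993).

\bibitem{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{BS} R. Bott, H. Samelson, \emph{Applications of the theory of Morse to
symmetric spaces}, Amer. J. Math. 80 (1958).

\bibitem{Br} M. Brion, \emph{Linearization of algebraic group actions}, in Handbook
of Group Actions IV, 2018.

\bibitem{CGM} J. F. Cari\~nena, J. Grabowski, G. Marmo, \emph{Superposition rules,
Lie theorem, and partial differential equations}, Rep. Math. Phys. 60 (2007).

\bibitem{CL} J. F. Cari\~nena, J. de Lucas, \emph{Lie systems: theory,
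generalisations, and applications}, Dissertationes Math. 479 (2011).

\bibitem{CTV} J.-L. Colliot-Th\'el\`ene, C. Voisin, \emph{Cohomologie non ramifi\'ee
et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012).

\bibitem{DR} A. Duncan, Z. Reichstein, \emph{Versality of algebraic group actions and
rational points on twisted varieties}, J. Algebraic Geom. 24 (2015).

\bibitem{ED} \emph{Essential $p$-dimension of split simple algebraic groups},
preprint, arXiv:2612.07539.

\bibitem{Ga1} R. S. Garibaldi, \emph{The Rost invariant has trivial kernel for
quasi-split groups of low rank}, Comment. Math. Helv. 76 (2001).

\bibitem{Ga2} S. Garibaldi, \emph{Cohomological invariants: exceptional groups and
spin groups}, Mem. Amer. Math. Soc. 200 (2009).

\bibitem{GL} J. Grabowski, J. de Lucas, \emph{Mixed superposition rules and the
Riccati hierarchy}, J. Differential Equations 254 (2013).

\bibitem{Gra} H. Grauert, \emph{Analytische Faserungen \"uber
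holomorph-vollst\"andigen R\"aumen}, Math. Ann. 135 (1958).

\bibitem{Gro} A. Grothendieck, \emph{Torsion homologique et sections rationnelles},
S\'eminaire Chevalley, 1958.

\bibitem{HWA} J. Harnad, P. Winternitz, R. L. Anderson, \emph{Superposition
principles for matrix Riccati equations}, J. Math. Phys. 24 (1983).

\bibitem{Ig} J.-I. Igusa, \emph{A classification of spinors up to dimension twelve},
Amer. J. Math. 92 (1970).

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The Book of
Involutions}, Amer. Math. Soc., 1998.

\bibitem{Lie} S. Lie, G. Scheffers, \emph{Vorlesungen \"uber continuierliche
Gruppen}, Teubner, 1893.

\bibitem{Mi} M. Mimura, \emph{Homotopy theory of Lie groups}, in Handbook of
Algebraic Topology, North-Holland, 1995.

\bibitem{Mu} D. Mumford, \emph{Abelian Varieties}, Oxford Univ. Press, 1970.

\bibitem{ORW} M. A. del Olmo, M. A. Rodr\'\i guez, P. Winternitz, \emph{Superposition
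formulas for rectangular matrix Riccati equations}, J. Math. Phys. 28 (1987).

\bibitem{Ro} M. Rost, \emph{On the Galois cohomology of Spin(14)}, notes, 1999,
revised 2006.

\bibitem{Se} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes
ab\'eliens}, Ann. of Math. 58 (1953).

\bibitem{Ve} E. Vessiot, \emph{Sur les syst\`emes d'\'equations diff\'erentielles du
premier ordre qui ont des syst\`emes fondamentaux d'int\'egrales}, Ann. Fac. Sci.
Toulouse 8 (1894).

\bibitem{Vo} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients},
Ann. of Math. 174 (2011).

\end{thebibliography}

\end{document}
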